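\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\newcommand\I{{\mathbf{I}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\eps{{\varepsilon}}
\newcommand\tr{\operatorname{trace}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the Four Moment Theorem]{Random matrices:\\ A short proof of the Four Moment Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52}

\begin{abstract}
We give a short, self-contained proof of the Four Moment Theorem of Tao and Vu and of its three moment variant, for all eigenvalue indices and with any exponent $c_0<1/20$. The proof uses no level repulsion, no eigenvalue rigidity, and no form of the semicircle law. The only concentration estimate it needs is the classical moment bound for quadratic forms.
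\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The Four Moment Theorem}

The aim of this paper is to prove the Four Moment Theorem of Tao and Vu \cite[Theorem 15]{TV} from first principles in a few pages. The theorem concerns a bounded number of eigenvalues of a random Hermitian matrix, viewed at the scale of the mean spacing. It says that their joint law hardly changes when the entries are replaced by others with the same first four moments. To state it we recall two definitions from \cite{TV}.

\begin{definition}[Condition {\bf C0}]
Let $M_n=(\zeta_{pq})_{1\le p,q\le n}$ be a random Hermitian matrix. It obeys \emph{condition {\bf C0}}, with constants $C,C'>0$, if the entries $\zeta_{pq}$ with $p\le q$ are independent and satisfy
$$\E\zeta_{pq}=0,\qquad \E|\zeta_{pq}|^2=1,\qquad \P(|\zeta_{pq}|\ge t^C)\le e^{-t}\quad\text{for } t\ge C'.$$
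\end{definition}

\begin{definition}[Matching moments]
Complex random variables $\zeta,\zeta'$ \emph{match to order $r$} if $\E P(\zeta)=\E P(\zeta')$ whenever $P(v)$ is a polynomial of degree at most $r$ in $\Re v$ and $\Im v$.
\end{definition}

The eigenvalues of an $n\times n$ Hermitian matrix $A$ are written $\lambda_1(A)\le\dots\le\lambda_n(A)$.

\begin{theorem}[Four Moment Theorem]\label{main}
Fix $0<c_0<1/20$ and $k\ge1$. Let $M_n=(\zeta_{pq})$ and $M_n'=(\zeta'_{pq})$ obey {\bf C0}, with $\zeta_{pp},\zeta'_{pp}$ matching to order $2$ for each $p$, and put $A_n:=\sqrt nM_n$, $A_n':=\sqrt nM_n'$. Let $G:\R^k\to\R$ be smooth, and assume one of the following.
\begin{itemize}
\item[(i)] $\zeta_{pq},\zeta'_{pq}$ match to order $4$ for all $p<q$, and $|\nabla^jG|\le n^{c_0}$ on $\R^k$ for $0\le j\le5$.
\item[(ii)] $\zeta_{pq},\zeta'_{pq}$ match to order $3$ for all $p<q$, and $|\nabla^jG|\le n^{-2jc_0}$ on $\R^k$ for $0\le j\le5$.
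\end{itemize}
If $n$ is large enough in terms of $c_0,k,C,C'$, then for all $1\le i_1<\dots<i_k\le n$,
\begin{equation}\label{goal}
\big|\E G(\lambda_{i_1}(A_n),\dots,\lambda_{i_k}(A_n))-\E G(\lambda_{i_1}(A'_n),\dots,\lambda_{i_k}(A'_n))\big|\le n^{-c_0}.
\end{equation}
\end{theorem}

In \cite{TV} the indices lie in the bulk, $c_0$ is an unspecified small constant, and an unspecified constant stands in place of the $2$ in (ii). The restriction on the indices was lifted in \cite{TVedge}.

\subsection{Previous proofs}

All the proofs that we know of, including ours, follow Lindeberg \cite{Lin} in exchanging the entries one at a time; see also Chatterjee \cite{Cha}. The obstacle is that $\lambda_i$ is not a smooth function of the entries where two eigenvalues collide.

Tao and Vu \cite{TV} differentiate $\lambda_i$ five times away from collisions. For this they need a local semicircle law and eigenvector delocalization, which they obtain by adapting work of Erd\H{o}s, Schlein and Yau \cite{ESY1,ESY2}. They also need a lower tail estimate for individual gaps, which they prove by a delicate induction over minors.

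Erd\H{o}s, Yau and Yin \cite{EYY} showed that no gap estimate is required if one compares Green functions instead. Their theorem does not by itself control an eigenvalue with a prescribed index. Knowles and Yin \cite{KY} extended the method to prescribed indices, and to eigenvectors, using the strong local semicircle law and eigenvalue rigidity of \cite{EYY2} and a level repulsion hypothesis.

The closest work to ours is that of Landon, Lopatto and Marcinek \cite[Lemma 3.2]{LLM}. Building on \cite{KY}, they use the Helffer--Sj\"ostrand formula to construct smooth functions of the matrix that approximate the bulk eigenvalues. Inserting these into the exchange argument gives a four moment theorem without level repulsion. This is the simplest earlier route known to us. It still rests on the local semicircle law and on rigidity, whose proofs (see \cite{BK}) are much longer than the comparison itself. The same two inputs are used in the recent quantitative comparison of gaps by Zhang \cite{Zha}.

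\subsection{A quantitative version}

We need less than {\bf C0}. Say that a random Hermitian matrix $(\zeta_{pq})$ is \emph{admissible} if the entries with $p\le q$ are independent, those with $p<q$ have mean zero and variance one, and
\begin{equation}\label{moments}
\E|\zeta_{pq}|^m\le C_m\qquad\text{for all $p,q$ and all } m\ge1,
\end{equation}
where the $C_m$ do not depend on $n$. Condition {\bf C0} implies admissibility, with $C_m$ depending only on $m,C,C'$.

\begin{theorem}[Quantitative comparison]\label{quant}
Fix $r\in\{3,4\}$, $k\ge1$ and $0<\eps\le1/2$. Let $M_n,M_n'$ be admissible, with entries matching to order $r$ off the diagonal and to order $2$ on the diagonal. Let $G:\R^k\to\R$ be smooth and bounded, with $|\nabla^jG|\le B$ on $\R^k$ for $1\le j\le5$. Then for all $1\le i_1<\dots<i_k\le n$, the left-hand side of \eqref{goal} is
$$O\big(Bn^{-(r-3)/10+\eps}+\|G\|_\infty n^{-1}\big).$$
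The implied constant depends only on $k$, $\eps$ and the $C_m$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{quant}]
In case (i) take $r=4$, $B=n^{c_0}$ and $0<\eps<1/10-2c_0$. In case (ii) take $r=3$, $B=n^{-2c_0}$ and $\eps=c_0/2$. In both cases the bound is $o(n^{-c_0})$.
\end{proof}

From \cite{KY,LLM} we borrow the plan of replacing $\lambda_i$ by a smooth proxy, obtained by applying a cutoff to a smoothed counting function and integrating over the energy. The trade-off between accuracy and smoothness that we obtain is the one found in \cite{LLM}. The simplification comes from two changes.

First, we take the smoothed counting function to be the argument of the characteristic polynomial just off the real axis. Changing one entry then multiplies that polynomial by an explicit $2\times2$ determinant. Moreover, only energies close to $\lambda_i$ contribute to the derivatives of the proxy, so we never need to know where $\lambda_i$ is. This removes the Helffer--Sj\"ostrand calculus and rigidity, and leaves a single \emph{upper} bound on spectral measures as the only input.

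Second, we prove this upper bound directly. We apply the Schur complement formula at a scale selected by the matrix itself, and we measure errors relative to imaginary parts. There is no self-consistent equation to solve, no stability analysis and no bootstrap. The bulk and the edge are treated together.

\begin{remark}
Several ingredients have other precedents. Sums of arguments serve as an approximate counting function in \cite{TVconc}, with an error estimate like our \eqref{tail}. The upper bound on spectral measures is a known consequence of the local semicircle law. The use of the Schur complement and concentration to prove such bounds goes back to \cite{ESY1,ESY2}, and the second conclusion of Lemma \ref{equi} below is essentially their bound on the density of states. Measuring errors relative to imaginary parts amounts to using the hyperbolic metric, as was done for trees in \cite{FHS}. For non-Hermitian matrices, Rudelson and Vershynin \cite{RV} proved delocalization without a local law, by a geometric method. We have not seen the argument of Section \ref{flat-sec} elsewhere.
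\end{remark}

\subsection{Notation}

We take $n$ to be large. Both $X\ll Y$ and $X=O(Y)$ mean that $|X|$ is at most a constant times $Y$. Such constants, and the decay rates in $o(\cdot)$, may depend on fixed parameters such as $k,\eps$ and on the $C_m$. They never depend on $G$, on indices, or on the spectral parameter $z$. An event holds \emph{with overwhelming probability} if it fails with probability $O_D(n^{-D})$ for every fixed $D$, with the same uniformity. Thus $n^{O(1)}$ such events hold simultaneously with overwhelming probability.

We write $e_1,\dots,e_n$ for the standard basis of $\C^n$, and $u_1(A),\dots,u_n(A)$ for an orthonormal basis of eigenvectors corresponding to the $\lambda_j(A)$. The Frobenius norm is $\|\cdot\|_F$, and $\I(\cdot)$ denotes an indicator. For a function of a complex variable, $\nabla^j$ collects the partial derivatives of order $j$ in the real and imaginary parts.

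\section{Preliminaries: Resolvents and quadratic forms}

\subsection{Linear algebra}

Let $A$ be an $n\times n$ Hermitian matrix, let $z=E+\sqrt{-1}\eta$ with $\eta>0$, and put $R:=(A-z)^{-1}$. Let $A^{(p)}$ be $A$ with row and column $p$ deleted, and put $R^{(p)}:=(A^{(p)}-z)^{-1}$. If $X\in\C^{n-1}$ is column $p$ of $A$ with its diagonal entry deleted, the Schur complement formula reads
\begin{equation}\label{schur}
-1/R_{pp}=z+X^*R^{(p)}X-A_{pp}.
\end{equation}
We also have
\begin{equation}\label{minor}
\|R^{(p)}\|_F^2=\frac{\Im\tr R^{(p)}}{\eta},\qquad |\tr R-\tr R^{(p)}|\le\frac\pi\eta.
\end{equation}
The identity follows by diagonalizing $A^{(p)}$. For the inequality, write $(\lambda-z)^{-1}=\int_\lambda^\infty(t-z)^{-2}\,dt$. By Cauchy interlacing, the numbers of eigenvalues of $A$ and of $A^{(p)}$ in $(-\infty,t]$ differ by at most one. Hence the traces differ by at most $\int_\R|t-z|^{-2}\,dt=\pi/\eta$.

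\subsection{Probability}

The following estimate is classical (cf. \cite[Lemma B.26]{BS}). We include its short proof in Appendix \ref{quad-sec}.

\begin{lemma}[Quadratic forms]\label{quad}
Let $x$ be a random vector whose coordinates are independent, have mean zero, and obey the moment bounds in \eqref{moments}. Suppose that they all have variance one, except possibly for one coordinate that vanishes identically. Then for every deterministic square matrix $T$ of the same size and every fixed $m\ge2$,
$$\E|x^*Tx-\tr T|^m\ll\|T\|_F^m.$$
In particular, for fixed $\gamma>0$ we have $|x^*Tx-\tr T|\le n^\gamma\|T\|_F$ with overwhelming probability.
\end{lemma}

\section{Overview of the proof}

In this section we state two propositions, one deterministic and one probabilistic, and deduce Theorem \ref{quant} from them.

\subsection{Flat matrices}

For a typical matrix $A_n$, we expect each unit interval to contain at most $n^{o(1)}$ eigenvalues, and each eigenvector coordinate to have size at most $n^{-1/2+o(1)}$. The next definition combines these two properties.

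\begin{definition}[Flatness]
Let $K\ge1$. An $n\times n$ Hermitian matrix $A$ is \emph{$K$-flat} if
\begin{equation}\label{flat}
\sum_{j=1}^n\frac{|u_j(A)^*e_p|^2}{1+|\lambda_j(A)-E|}\le\frac Kn\qquad\text{for all } 1\le p\le n\text{ and } E\in\R.
\end{equation}
\end{definition}

The left-hand side equals $e_p^*(I+|A-E|)^{-1}e_p$, so the choice of eigenvectors is irrelevant. Flatness does not forbid repeated eigenvalues.

Given $A$ and a position $p\le q$, we perturb the corresponding entry by setting
$$A(v):=\begin{cases}A+\sqrt n\,(v\,e_pe_q^*+\bar v\,e_qe_p^*),& p<q,\ v\in\C,\\ A+\sqrt n\,v\,e_pe_p^*,& p=q,\ v\in\R.\end{cases}$$

\begin{proposition}[Smooth proxies for eigenvalues]\label{proxy}
Let $K\ge1$ and $0<\delta\le1$, and put $\tau:=40K^2/(\delta\sqrt n)$. There are continuous real functions $\tilde\lambda_1,\dots,\tilde\lambda_n$ on the $n\times n$ Hermitian matrices such that, for every $K$-flat $A$ and every $i$, the following hold.
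\begin{itemize}
\item[(a)] (Accuracy) $|\tilde\lambda_i(A)-\lambda_i(A)|\le\delta$.
\item[(b)] (Smoothness) For every position $p\le q$, the function $v\mapsto\tilde\lambda_i(A(v))$ is smooth on $|v|\le1/\tau$, and there it obeys
$$|\nabla^j\tilde\lambda_i(A(v))|\ll\delta\tau^j\qquad(1\le j\le5)$$
with an absolute implied constant.
\end{itemize}
\end{proposition}

\begin{proposition}[Flatness is typical]\label{typical}
Fix $0<\eps\le1$. Let $M$ be admissible, or let it be obtained from an admissible matrix by setting one entry and its mirror image to zero. Then $\sqrt nM$ is $n^\eps$-flat with overwhelming probability.
\end{proposition}

These are proven in Sections \ref{proxy-sec} and \ref{flat-sec} respectively.

\subsection{High-level proof of Theorem \ref{quant}}

Apply Proposition \ref{proxy} with
$$K:=n^{\eps/10},\qquad\delta:=n^{-(r-3)/10}.$$
For both $r=3$ and $r=4$ this gives
\begin{equation}\label{tau}
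\tau=40K^2n^{-2/(r+1)}\le40n^{-3/10}.
\end{equation}
For Hermitian $H$ put $F(H):=G(\tilde\lambda_{i_1}(H),\dots,\tilde\lambda_{i_k}(H))$. By Propositions \ref{proxy}(a) and \ref{typical},
\begin{equation}\label{ends}
\E G(\lambda_{i_1}(A_n),\dots,\lambda_{i_k}(A_n))=\E F(A_n)+O(B\delta+\|G\|_\infty n^{-3}),
\end{equation}
and likewise for $A_n'$.

We may take $M_n$ and $M_n'$ to be independent. Pass from one to the other by replacing $\zeta_{pq}$ with $\zeta'_{pq}$, together with its mirror image, for one position $p\le q$ at a time. Every intermediate matrix is admissible. After multiplication by $\sqrt n$, the matrices before and after the step at $(p,q)$ have the form $A(\zeta_{pq})$ and $A(\zeta'_{pq})$. Here $A$ vanishes in position $(p,q)$ and is independent of $\zeta_{pq}$ and $\zeta'_{pq}$. By Proposition \ref{typical}, $A$ is $K$-flat with probability $1-O(n^{-3})$.

Condition on a $K$-flat value of $A$, and put $f(v):=F(A(v))$. Since $\delta\le1$, Proposition \ref{proxy}(b) and the chain rule give
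$$|\nabla^jf(v)|\ll B\delta\tau^j\qquad\text{for } |v|\le1/\tau,\ 1\le j\le5.$$
Let $s:=r$ if $p<q$ and $s:=2$ if $p=q$, and let $P$ be the Taylor polynomial of $f$ at $0$ of degree $s$. Then for \emph{all} $v$,
\begin{equation}\label{taylor}
|f(v)-P(v)|\ll B\delta(\tau|v|)^{s+1}+\|G\|_\infty\I(\tau|v|>1).
\end{equation}
For $\tau|v|\le1$ this is Taylor's theorem. For $\tau|v|>1$ it follows from $|f(v)-f(0)|\le2\|G\|_\infty$ and $|P(v)-f(0)|\ll B\delta(\tau|v|)^s$.

The matching hypothesis gives $\E P(\zeta_{pq})=\E P(\zeta'_{pq})$. By \eqref{moments} and \eqref{tau} we have $\E|\zeta_{pq}|^{s+1}\ll1$ and $\P(\tau|\zeta_{pq}|>1)\ll\tau^{10}\ll n^{-3}$, and the same holds for $\zeta'_{pq}$. Take expectations in \eqref{taylor} and then average over $A$, using $|F|\le\|G\|_\infty$ when $A$ is not $K$-flat. This yields
$$|\E F(A(\zeta_{pq}))-\E F(A(\zeta'_{pq}))|\ll B\delta\tau^{s+1}+\|G\|_\infty n^{-3}.$$
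Summing over the positions and using \eqref{ends}, we bound the left-hand side of \eqref{goal} by
$$O\big(B\delta(1+n^2\tau^{r+1}+n\tau^3)+\|G\|_\infty n^{-1}\big).$$
By \eqref{tau}, both $n^2\tau^{r+1}$ and $n\tau^3$ are $O(K^{10})=O(n^\eps)$. This proves Theorem \ref{quant}, given the two propositions. \qed

\section{Flat matrices have smooth approximate eigenvalues}\label{proxy-sec}

We now prove Proposition \ref{proxy}.

\subsection{The construction}

Put $\eta:=\delta/(4K)$ and
$$\phi(x):=\frac1\pi\arg(x+\sqrt{-1}\eta)\in(0,1)\qquad(x\in\R).$$
Then $\phi(x)+\phi(-x)=1$, and $\phi(x)\le\eta/(\pi x)$ for $x>0$. For Hermitian $H$ define
$$N_H(E):=\sum_{j=1}^n\phi(\lambda_j(H)-E).$$
This is a smoothed count of the eigenvalues below $E$. It is continuous in $(H,E)$, and it increases from $0$ to $n$ as $E$ runs over $\R$. Note that $\pi N_H(E)$ is a value of the argument of $\det(H-E+\sqrt{-1}\eta)$.

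Fix a smooth $\theta:\R\to[0,1]$ that vanishes on $(-\infty,-2/3]$ and equals $1$ on $[-1/3,\infty)$. Define
\begin{equation}\label{def}
\tilde\lambda_i(H):=\int_\R\big(\I(E\ge0)-\theta(N_H(E)-i)\big)\,dE.
\end{equation}
The integrand has bounded support, locally uniformly in $H$, so $\tilde\lambda_i$ is well defined and continuous. (With the exact counting function in place of $N_H$, this formula would return $\lambda_i(H)$.)

For the rest of the section $A$ is $K$-flat, and we abbreviate $\lambda_j:=\lambda_j(A)$ and $u_j:=u_j(A)$.

\subsection{Locating the transition}

If $x\ge\delta$ then $x\ge\delta(1+x)/2$, so $\phi(x)\le1/(2\pi K(1+x))$. Summing \eqref{flat} over $p$ gives $\sum_j(1+|\lambda_j-E|)^{-1}\le K$. Hence for every $E$,
\begin{equation}\label{tail}
\sum_{j:\,|\lambda_j-E|\ge\delta}\phi(|\lambda_j-E|)\le\frac1{2\pi}<\frac16.
\end{equation}
If $E\le\lambda_i-\delta$, the terms $j\ge i$ of $N_A(E)$ therefore sum to at most $1/6$, and the other terms sum to at most $i-1$. If $E\ge\lambda_i+\delta$, then $N_A(E)\ge\sum_{j\le i}(1-\phi(E-\lambda_j))\ge i-1/6$. Thus
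\begin{equation}\label{window}
\begin{aligned}
N_A(E)-i&\le-5/6&&\text{for } E\le\lambda_i-\delta,\\
N_A(E)-i&\ge-1/6&&\text{for } E\ge\lambda_i+\delta.
\end{aligned}
\end{equation}

\subsection{Changing one entry}

Fix $E\in\R$ and let $S:=(A-E+\sqrt{-1}\eta)^{-1}$. Since $\eta\le1$, we have $|x+\sqrt{-1}\eta|\ge\eta(1+|x|)/2$ for real $x$. By Cauchy--Schwarz and \eqref{flat}, every entry of $S$ obeys
\begin{equation}\label{entries}
\sqrt n\,|S_{ab}|\le\frac{2\sqrt n}\eta\sum_{j=1}^n\frac{|u_j^*e_a|\,|u_j^*e_b|}{1+|\lambda_j-E|}\le\frac{2K}{\eta\sqrt n}=\frac\tau5.
\end{equation}
Consider the ratio
$$D_E(v):=\frac{\det(A(v)-E+\sqrt{-1}\eta)}{\det(A-E+\sqrt{-1}\eta)}=\det\big(I+S(A(v)-A)\big).$$
Only columns $p$ and $q$ of $S(A(v)-A)$ can be non-zero. So for $p<q$,
$$D_E(v)=1+\sqrt n\,(vS_{qp}+\bar vS_{pq})+n|v|^2(S_{pq}S_{qp}-S_{pp}S_{qq}),$$
while $D_E(v)=1+\sqrt n\,vS_{pp}$ for $p=q$. By \eqref{entries}, for $|v|\le1/\tau$ we have
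$$|D_E(v)-1|\le\frac25+\frac2{25}<\frac12,\qquad|\nabla^jD_E(v)|\ll\tau^j\quad(1\le j\le5).$$

Let $h_E(v):=N_{A(v)}(E)-N_A(E)$. Then $\pi h_E(v)$ is a value of the argument of $D_E(v)$ that is continuous in $v$ and vanishes at $v=0$. On $|v|\le1/\tau$ it must therefore be the principal value $\Im\log D_E(v)$. On the disk $|D-1|\le1/2$, the principal argument is at most $\pi/6$ in magnitude and has bounded derivatives of each order. We conclude that, uniformly in $E$,
\begin{equation}\label{h}
|h_E(v)|\le\frac16,\qquad|\nabla^jh_E(v)|\ll\tau^j\qquad(|v|\le1/\tau,\ 1\le j\le5).
\end{equation}

\subsection{End of the proof}

Let $|v|\le1/\tau$. By \eqref{window} and \eqref{h}, the quantity $\theta(N_{A(v)}(E)-i)$ equals $0$ for $E\le\lambda_i-\delta$ and equals $1$ for $E\ge\lambda_i+\delta$. So \eqref{def} becomes
$$\tilde\lambda_i(A(v))=\lambda_i+\delta-\int_{\lambda_i-\delta}^{\lambda_i+\delta}\theta\big(N_A(E)-i+h_E(v)\big)\,dE.$$
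Setting $v=0$ gives (a), since $0\le\theta\le1$. On the right-hand side only $h_E(v)$ depends on $v$, because $\lambda_i$ is an eigenvalue of the unperturbed matrix. Differentiating under the integral sign and using \eqref{h} gives (b). \qed

\section{Random matrices are flat}\label{flat-sec}

It remains to prove Proposition \ref{typical}. Write $M=(\zeta_{pq})$ and $A:=\sqrt nM$, with eigenvalues $\lambda_j$ and eigenvectors $u_j$. Put $\gamma:=\eps/4$ and $L:=n^{3\gamma}$.

For $z=E+\sqrt{-1}\eta$ with $\eta>0$, let $R:=(A-z)^{-1}$ and define
\begin{align*}
\kappa_p(z)&:=\eta\Im R_{pp}=\sum_{j=1}^n\frac{\eta^2\,|u_j^*e_p|^2}{(\lambda_j-E)^2+\eta^2},\\
\kappa(z)&:=\sum_{p=1}^n\kappa_p(z)=\eta\Im\tr R=\sum_{j=1}^n\frac{\eta^2}{(\lambda_j-E)^2+\eta^2}.
\end{align*}
Informally, $\kappa$ counts the eigenvalues within distance $\eta$ of $E$, and $\kappa_p$ is the share of this count carried by coordinate $p$. We first show that the shares are nearly equal whenever the count is large. We then choose $\eta$ so that the count is only just large.

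\subsection{A large count is shared equally}

\begin{lemma}[Equal shares]\label{equi}
For each deterministic $z=E+\sqrt{-1}\eta$ with $\eta>0$, the following holds with overwhelming probability: if $\kappa(z)\ge L$, then
$$\max_{1\le p\le n}\kappa_p(z)\le\frac{2\kappa(z)}n\qquad\text{and}\qquad\kappa(z)\le2\eta.$$
\end{lemma}

\begin{proof}
Write $\kappa:=\kappa(z)$ and $w:=z+n\tr R$. Then
\begin{equation}\label{imw}
\Im w=\eta+\frac{n\kappa}\eta\ge2\sqrt{n\kappa}.
\end{equation}
Let $x_p$ be column $p$ of $M$ with its diagonal entry deleted. By \eqref{schur} we have $-1/R_{pp}=w+\Delta_p$, where
$$\Delta_p:=n\big(x_p^*R^{(p)}x_p-\tr R^{(p)}\big)+n\big(\tr R^{(p)}-\tr R\big)-\sqrt n\,\zeta_{pp}.$$
The vector $x_p$ is independent of $R^{(p)}$. So by Lemma \ref{quad} and \eqref{moments}, with overwhelming probability we have
$$|x_p^*R^{(p)}x_p-\tr R^{(p)}|\le n^\gamma\|R^{(p)}\|_F\quad\text{and}\quad|\zeta_{pp}|\le n^\gamma\qquad\text{for all } p.$$
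We work on this event, and the rest of the proof is deterministic.

Suppose that $\kappa\ge L$. By \eqref{minor} we have $|\tr R^{(p)}-\tr R|\le\pi/\eta$ and $\|R^{(p)}\|_F^2\le(\kappa+\pi)/\eta^2$. Together with \eqref{imw}, this gives
$$|\Delta_p|\ll n^\gamma\Big(\frac{n\sqrt\kappa}\eta+\sqrt n\Big)=\frac{n^\gamma}{\sqrt\kappa}\Big(\frac{n\kappa}\eta+\sqrt{n\kappa}\Big)\ll n^{-\gamma/2}\Im w.$$
Thus adding $\Delta_p$ to $w$ changes both its imaginary part and its modulus by a factor $1+o(1)$. Consequently
$$\kappa_p(z)=\eta\,\frac{\Im(w+\Delta_p)}{|w+\Delta_p|^2}=(1+o(1))\,\frac{\eta\Im w}{|w|^2}$$
uniformly in $p$. The main term does not depend on $p$. Summing over $p$ therefore shows that $\kappa_p(z)=(1+o(1))\kappa/n$, which gives the first claim. It also shows, by \eqref{imw}, that
$$\kappa=(1+o(1))\frac{n\eta\Im w}{|w|^2}\le\frac{2n\eta}{\Im w}\le\frac{2\eta^2}\kappa,$$
which gives the second.
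\end{proof}

\subsection{Choosing the scale}

Consider the points $z=a+\sqrt{-1}\eta$, where $a$ is an integer with $|a|\le n^2$ and $\eta$ is a power of two with $1\le\eta\le4n^2$. There are $O(n^2\log n)$ of them, so with overwhelming probability the implication in Lemma \ref{equi} holds at all of them. Also, by \eqref{moments}, with overwhelming probability
$$\max_j|\lambda_j|\le\|A\|_F\le n^{3/2}\max_{p,q}|\zeta_{pq}|\le n^2.$$
Assume that both events hold.

Fix $a$. For $\eta\ge2n^2$ every term of $\kappa(a+\sqrt{-1}\eta)$ is at least $1/2$, so $\kappa(a+\sqrt{-1}\eta)\ge n/2\ge L$. We may therefore let $\eta$ be the \emph{smallest} power of two in $[1,4n^2]$ with $\kappa(a+\sqrt{-1}\eta)\ge L$. The second conclusion of Lemma \ref{equi} gives $\eta\ge L/2>1$, so $\eta/2$ also lies in this range. Doubling $\eta$ multiplies each term of $\kappa$ by at most $4$. Hence, by minimality,
$$\kappa(a+\sqrt{-1}\eta)\le4\kappa(a+\sqrt{-1}\eta/2)<4L.$$
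The first conclusion of Lemma \ref{equi} now gives, for every $p$,
\begin{equation}\label{unit}
\sum_{j:\,|\lambda_j-a|\le1}|u_j^*e_p|^2\le2\kappa_p(a+\sqrt{-1}\eta)\le\frac{16L}n.
\end{equation}

Finally, let $E\in\R$ be arbitrary, and group the eigenvalues according to a nearest integer $a$. Since $1+|\lambda_j-E|\ge(1+|a-E|)/2$ within each group, \eqref{unit} yields
$$\sum_{j=1}^n\frac{|u_j^*e_p|^2}{1+|\lambda_j-E|}\le\frac{32L}n\sum_{|a|\le n^2}\frac1{1+|a-E|}\ll\frac{L\log n}n.$$
As $L\log n=o(n^\eps)$, the matrix $A$ is $n^\eps$-flat. This proves Proposition \ref{typical}, and with it Theorems \ref{quant} and \ref{main}. \qed

\begin{remark}
The proof uses that the off-diagonal variances are equal, so that a single quantity $w$ serves for every $p$. The results of \cite{EYY,KY,LLM} allow more general variance profiles, which we do not treat. The lower tail estimate for gaps in \cite{TV} is bypassed here, and we do not reprove it.
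\end{remark}

\appendix

\section{Moments of a quadratic form}\label{quad-sec}

Here we prove Lemma \ref{quad}. Write $\|Y\|_m:=(\E|Y|^m)^{1/m}$. Burkholder's inequality \cite{Bur} states that for $1<m<\infty$ and any finite martingale difference sequence $(d_a)$, one has $\|\sum_ad_a\|_m\ll\|(\sum_a|d_a|^2)^{1/2}\|_m$, with a constant depending only on $m$. The complex case follows by taking real and imaginary parts. For $m\ge2$, the triangle inequality in $L^{m/2}$ then gives
\begin{equation}\label{burk}
\Big\|\sum_ad_a\Big\|_m^2\ll\sum_a\|d_a\|_m^2.
\end{equation}
Now $x^*Tx-\E x^*Tx=\sum_ad_a$, where
$$d_a:=T_{aa}(|x_a|^2-\E|x_a|^2)+\bar x_a\sum_{b<a}T_{ab}x_b+x_a\sum_{b<a}T_{ba}\bar x_b.$$
These are martingale differences for the filtration generated by the coordinates of $x$. Apply \eqref{burk} to the two inner sums, which are independent of $x_a$. With the moment bounds, this gives
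$$\|d_a\|_m^2\ll\sum_{b\le a}\big(|T_{ab}|^2+|T_{ba}|^2\big).$$
A second application of \eqref{burk} gives $\|x^*Tx-\E x^*Tx\|_m\ll\|T\|_F$. The mean $\E x^*Tx$ differs from $\tr T$ by at most one diagonal entry of $T$, which has magnitude at most $\|T\|_F$. This proves the moment bound. The last assertion of the lemma follows from Markov's inequality with $m$ large. \qed

\end{document}
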